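\documentclass[nofootinbib,twocolumn,prl,aps]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\Er}{E_{\rm r}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\ev}{\mathrm{e}}
\newcommand{\od}{\mathrm{o}}

\begin{document}

\title{Closing dipolar relaxation with photon recoil in a spin mixture of ultracold Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin mixtures of strongly magnetic bosons decay through spin-flip collisions. In bulk gases, interference has lowered the rate of these collisions by up to two orders of magnitude. Here we show theoretically that all of them can be forbidden at once. A counter-propagating beam of about 1\% relative intensity, added to the light that isolates the two lowest Zeeman states of $^{162}$Dy, produces two components with parallel dipoles and different quasi-momenta. In a field of a few milligauss, a spin flip then costs a recoil energy that slow atoms cannot supply. We prove that every spin-changing two-body amplitude vanishes below a threshold, in three dimensions and for an arbitrary interatomic potential. The threshold is at least $\Er/32$ for a light shift close to the one already demonstrated, where $\Er$ is the recoil energy. For stronger light it tends to $\Er/18$, the largest value allowed by a one-dimensional lattice at this wavelength.
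\end{abstract}
\maketitle

Gases of magnetic lanthanide atoms combine superfluidity with a long-range, anisotropic interaction, and they form droplets and supersolids \cite{Chomaz2023}. A second component is predicted to enlarge this family of phases considerably \cite{Bland2022,Scheiermann2023}. Binary dipolar condensates have been made from two elements \cite{Trautmann2018} and, recently, from two isotopes \cite{Durbeck2026,Nie2026}. Two spin states of a single isotope have an advantage over both: the components can be coupled coherently, and their proportion can be set with a pulse.

The obstacle is dipolar relaxation, in which a collision flips one or two spins and converts Zeeman energy into motion \cite{Hensler2003,Burdick2015}. Tubes and deep lattices can remove the final states of this process, but they also remove the three-dimensional motion \cite{Pasquiou2011,dePaz2013}. Thin layers reduce the loss coefficient of dysprosium to $L_2\approx1\,\mu{\rm m}^3/{\rm s}$ \cite{Barral2024}. Canceling the Zeeman splitting does not preserve a mixture either, because the spin flips become resonant and drive Einstein--de Haas dynamics \cite{Kawaguchi2006,Santos2006,Matsui2025}.

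For bosons in the bulk, the best results rely on destructive interference \cite{Pasquiou2010}. Lecomte \emph{et al.} isolated the states $\ket{m_J=-8}$ and $\ket{m_J=-7}$ of $^{162}$Dy with a light shift and found a loss minimum near 2.5\,G \cite{Lecomte2025}. They measured $L_2=0.26(25)\,\mu{\rm m}^3/{\rm s}$ for unlike atoms and $0.9(2)\,\mu{\rm m}^3/{\rm s}$ for thermal atoms in $\ket{-7}$, nearly two orders of magnitude below the Wigner law. They also noted that the second rate is not expected to vanish at any field, since it has two exit channels with different zeros. Fano interference in erbium gives a similar value, $0.34(2)\,\mu{\rm m}^3/{\rm s}$ \cite{Lafforgue2025}. Residual relaxation remains the limit on the lifetime of such mixtures \cite{Scheiermann2026}.

In this Letter, we show that one additional weak beam closes all the spin-changing channels of the two dark states of Ref.~\cite{Lecomte2025}. The two components become nearly degenerate, but their band minima lie at different quasi-momenta. Single and double spin flips are then incompatible with the conservation of energy and quasi-momentum. The argument involves no Born approximation and no knowledge of the scattering lengths. It holds at finite light shift and over a finite range of magnetic field. The result is exact for two atoms in a conservative light field; spontaneous emission and finite density are discussed separately at the end.

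Several ingredients are known. Dark states in $\sigma^+$--$\sigma^-$ light go back to velocity-selective population trapping \cite{Aspect1988,Foot1994}. The dark doublet of a $J\to J-1$ line was proposed as a spin-cat qubit in Ref.~\cite{Kruckenhauser2024}, and dressing is a standard way to displace a dispersion relation \cite{Dalibard2011}. Quasi-momentum conservation governs pseudo-spin collisions in Raman-dressed alkali gases \cite{Lin2011,Cabedo2019}, and the protection of a spin by a valley index is familiar in semiconductors \cite{Xiao2012}. Our contribution is a configuration in which this principle forbids dipolar relaxation itself, lattice-assisted (umklapp) processes included, together with a proof and an optimal threshold.

We start from the $\sigma^-$ beam of Ref.~\cite{Lecomte2025}, which propagates along the magnetic field $B\hat z$. It is blue detuned by $\Delta=2\pi\times2.5$\,GHz from the $J=8\to J'=7$ line at $\lambda=2\pi/k=530.3$\,nm. We add a $\sigma^+$ beam of the same frequency and relative amplitude $\rho$, propagating along $-\hat z$. We label the ground sublevels by $n=m_J+8$ and the excited sublevels $\ket{j}'$ by $j=m_{J'}+7$. Momenta are in units of $\hbar k$, lengths in units of $1/k$, and energies in units of $\Er=\hbar^2k^2/2M=h\times4.38$\,kHz, with $M$ the atomic mass. After adiabatic elimination of the excited level, one atom is described by
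\begin{equation}
H_1=\bm p^2+\alpha\hat n+\gamma\,C^\dagger(z)C(z),
\label{eq:H1}
\end{equation}
where $\alpha=g_J\mu_{\rm B}B/\Er$ and
\begin{align}
C(z)\ket n={}&e^{\mi z}\sqrt{n(n-1)}\,\ket{n-2}'\nonumber\\
&-\rho\,e^{-\mi z}\sqrt{(16-n)(15-n)}\,\ket{n}'.
\label{eq:C}
\end{align}
For $\rho=0$ the light shift reduces to $\gamma(m_J+8)(m_J+7)$. The experiment used $\gamma\Er/h\approx30$\,kHz, that is $\gamma\approx7$.

The light changes $n$ by two units, so the parity $s=n \bmod 2$ is conserved. The eigenstates of $H_1$ have the form
\begin{equation}
e^{\mi\bm p_\perp\cdot\bm r}\sum_{n\equiv s}\psi_n\,e^{\mi(P-n)z}\ket n,
\label{eq:Bloch}
\end{equation}
with $P$ any real number. Their energy is $p_\perp^2$ plus an eigenvalue of
\begin{equation}
h(P)=(P-\hat n)^2+\alpha\hat n+\gamma\,C_\rho^\dagger C_\rho ,
\label{eq:h}
\end{equation}
where $C_\rho=C(0)$. The two components of the mixture are the lowest even and odd bands, $\varepsilon_\ev(P)$ and $\varepsilon_\od(P)$. For $\rho\to0$ their minima become $\ket{-8}$ and $\ket{-7}$ at rest.

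The interaction between atoms does not conserve parity. It allows the processes
\begin{equation}
\ev+\od\leftrightarrow\ev+\ev,\quad
\od+\od\leftrightarrow\ev+\od,\quad
\od+\od\leftrightarrow\ev+\ev,
\label{eq:processes}
\end{equation}
which correspond to the three relaxation channels of Ref.~\cite{Lecomte2025} and their reverses. However, the full two-atom Hamiltonian is static, and it is invariant under a translation of both atoms by $\lambda/2$. The state \eqref{eq:Bloch} has quasi-momentum $P-s$ modulo 2. A collision between atoms $a$ and $b$ therefore conserves the energy and
\begin{equation}
P_a+P_b-s_a-s_b\pmod 2 .
\label{eq:selection}
\end{equation}
A single flip changes $P_a+P_b$ by an odd integer, and a double flip changes it by an even integer. This is true for dipolar, anisotropic van der Waals and short-range forces alike.

The mechanism is simplest for $\gamma\to\infty$. Each atom then stays in the dark state of its parity, and $\varepsilon_s(P)=(P-\bar n_s)^2+{\rm const}$, where $\bar n_s$ is the mean of $\hat n$ in that state. The difference $D=\bar n_\od-\bar n_\ev$ is \cite{SM}
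\begin{equation}
D(\rho)=\frac{16\sinh\xi}{\sinh16\xi},\qquad \xi=\ln\frac{1+\rho}{1-\rho}.
\label{eq:D}
\end{equation}
The two minima differ in quasi-momentum by $1-D$. Without the second beam, $D=1$ and a flip needs no momentum. For $D=1/3$, a single flip misses by $2/3$ and a double flip by $4/3\equiv-2/3$. If $B$ makes the two minima degenerate, atoms at rest have no energy to pay for either mismatch.

At $\gamma\approx7$ the atoms do not follow the dark states perfectly, and this limit is not sufficient. We use instead an exact property of Eq.~\eqref{eq:h}: the recoil term $\hat n^2$ can be absorbed into the light shift by replacing $\rho$ with a smaller value $\tau$, given by
\begin{equation}
(\rho-\tau)(1-\rho\tau)=\tau/\gamma .
\label{eq:tau}
\end{equation}
As a result, the two bands cross at an exactly known point $(P_*,E_*)$, where the eigenstates are the dark states of $C_\tau$. This is the factorization point of anisotropic spin models \cite{Kurmann1982,Rossignoli2008}, reached here by varying the momentum.

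For any $\gamma\geq7$, we set
\begin{equation}
\eta=\frac{2}{\gamma+1},\qquad \mu=1-\eta ,
\end{equation}
and we choose the beam ratio and the field $B=B_0$ such that
\begin{equation}
D(\tau)=\frac{\mu}{3},\qquad
\alpha=\bar n_\ev+\bar n_\od-1+\frac{30\rho\tau}{1-\rho\tau},
\label{eq:choice}
\end{equation}
with $\bar n_s$ now evaluated at $\tau$. We prove in the Supplemental Material \cite{SM} that, for all $p=P-P_*$,
\begin{equation}
\mu p^2\pm\frac{\mu p}{3}\;\leq\;\varepsilon_s(P)-E_*\;\leq\;p^2\pm\frac{\mu p}{3},
\label{eq:sandwich}
\end{equation}
where the upper sign refers to the even band. Each band minimum thus lies below $E_*$ by an amount between $\mu^2/36$ and $\mu/36$.

The closure follows from the lower bound, which can be written $\mu(p\pm1/6)^2-\mu/36$. Consider a pair in the channel $c=\ev\ev$, $\ev\od$ or $\od\od$, with $\Pi=p_a+p_b$. Since $u^2+v^2\geq(u+v)^2/2$, its energy obeys
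\begin{equation}
E-2E_*\geq\frac{\mu}{2}\left[(\Pi-\Pi_c)^2-\frac19\right],
\label{eq:pair}
\end{equation}
with $\Pi_c=-1/3$, $0$ and $1/3$, respectively. The same inequality holds after the collision, with $\Pi'$ and $c'$. In a single flip, $\Pi'-\Pi$ is odd and $|\Pi_{c'}-\Pi_c|=1/3$. In a double flip, $\Pi'-\Pi$ is even and $|\Pi_{c'}-\Pi_c|=2/3$. In both cases
\begin{equation}
|\Pi-\Pi_c|+|\Pi'-\Pi_{c'}|\geq2/3 .
\label{eq:mismatch}
\end{equation}
One of the two terms is therefore at least $1/3$, and Eq.~\eqref{eq:pair} gives $E\geq2E_*$. This bound is reached by a double flip with both atoms at $p=0$. Excited bands are out of reach at such energies \cite{SM}.

We measure the kinetic energy of a pair, center-of-mass motion included, from the minima of the two bands it occupies. Our main result then reads as follows. \emph{For any interatomic potential, the amplitudes of all the processes \eqref{eq:processes} vanish when the kinetic energy is below}
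\begin{equation}
E_{\rm th}=\frac{\Er}{18}\left(\frac{\gamma-1}{\gamma+1}\right)^2 .
\label{eq:main}
\end{equation}
Slow two-body collisions thus conserve the population of each component, and the corresponding coefficients $L_2$ are zero. Feshbach resonances cannot alter this conclusion, since they create no final states.

\begin{table}[t]
\caption{Operating points for $^{162}$Dy, from Eqs.~\eqref{eq:D}--\eqref{eq:choice}. Here $\rho^2$ is the intensity ratio of the two beams. Atoms at the band minima remain protected for $|B-B_0|\leq\delta B$. The last column is the bound \eqref{eq:scatter} on photon scattering.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\gamma$ & $\rho^2$ & $B_0$ & $\delta B$ & $E_{\rm th}/h$ & $\Gamma_1$\\
 & (\%) & (mG) & (mG) & (Hz) & (s$^{-1}$)\\
\hline
7 & 1.36 & 5.88 & 0.42 & 137 & $<1.5$\\
70 & 0.83 & 4.82 & 0.54 & 230 & $<0.15$\\
$\infty$ & 0.79 & 4.70 & 0.56 & 243 & --\\
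\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} gives three operating points. The first uses essentially the light shift of Ref.~\cite{Lecomte2025}. Unlike an interference zero, the closure does not occur at an isolated field: it persists over at least $\pm0.42$\,mG \cite{SM}. Both components are magnetized along the same direction and carry at least 78\% of the maximal moment, so the mixture remains strongly dipolar.

The limiting threshold $\Er/18$ is optimal. Consider any static light field of wavelength $\lambda$ whose action is periodic along one axis and uniform along the other two. Let the components be the lowest bands of two internal sectors that the light does not couple. Then the conservation of energy and quasi-momentum always allows some spin-changing collision at a kinetic energy of $\Er/18$ or less \cite{SM}.

The threshold corresponds to $E_{\rm th}/k_{\rm B}=7$--$12$\,nK, so the protection concerns condensed or very cold atoms. Faster atoms can change component. At $B_0$, however, such a collision releases at most $\Er/96\approx k_{\rm B}\times2$\,nK, compared with $k_{\rm B}\times200\,\mu$K for one flip at 2.5\,G. It redistributes the populations and does not eject the atoms.

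We now turn to effects outside the Hamiltonian \eqref{eq:H1} and the two-body problem. A dressed atom is not perfectly dark. At the band minima, its rate of photon scattering on the 530\,nm line satisfies \cite{SM}
\begin{equation}
\Gamma_1\leq\frac{5.5}{\gamma}\,\frac{\Gamma}{\Delta}\,\frac{\Er}{\hbar},
\label{eq:scatter}
\end{equation}
where $\Gamma=2\pi\times170$\,kHz \cite{Lecomte2025}. This bound is independent of density and decreases with intensity. For comparison, the condensate value $L_2=0.3(1)\,\mu{\rm m}^3/{\rm s}$ of Ref.~\cite{Lecomte2025} gives a decay rate of $3\,{\rm s}^{-1}$ at a density of $10^{19}\,{\rm m}^{-3}$. A photon can also be scattered during a collision. That loss depends on short-range physics and we have not calculated it. Three-body processes are not covered by Eq.~\eqref{eq:main} either.

The following requirements are estimates. A transverse field couples the two components with a matrix element of about $2g_J\mu_{\rm B}B_\perp$. This must be small compared with the barrier $\approx\Er/9$ between the minima, which calls for $B_\perp\ll0.1$\,mG, a level reached with magnetic shielding \cite{Farolfi2019}. A difference of $100\,a_0$ between scattering lengths, with $a_0$ the Bohr radius, shifts the relative energy of the components by $h\times40$\,Hz at $10^{19}\,{\rm m}^{-3}$. The window $\delta B$ tolerates about $h\times180$\,Hz, so much denser samples need a many-body treatment. Finally, the exchange of an even and an odd atom at rest transfers a momentum of about $2\hbar k/3$ or more. We therefore expect an ordinary binary dipolar gas, without the long-range exchange studied in Ref.~\cite{Scheiermann2026}. Its scattering lengths remain to be measured.

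In conclusion, dipolar relaxation can be forbidden in a three-dimensional spin mixture of bosons with parallel dipoles. Where interference reduces the rates by a finite factor, a recoil mismatch sets all three of them to zero below an explicit threshold, whatever the interatomic potential. The price is a shielded magnetic field and a very cold sample. Natural next steps are the effect of a finite condensate density on the threshold, and two- or three-dimensional beam geometries, to which the limit $\Er/18$ does not apply.

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\onecolumngrid
\section*{Supplemental Material}
\twocolumngrid

\section{Band structure of a dressed atom}

\subsection{Dark states}

We represent $\ket n$ by $n$ bosons in a mode $\hat b$ and $16-n$ bosons in a mode $\hat a$. The excited level is the space with 14 bosons, and $C_\tau=\hat b^2-\tau\hat a^2$. Since
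\begin{equation}
[C_\tau,C_\tau^\dagger]=4\hat b^\dagger\hat b+2+\tau^2(4\hat a^\dagger\hat a+2),
\end{equation}
we have $C_\tau C_\tau^\dagger\geq2$. The operator $C_\tau^\dagger C_\tau$ therefore has exactly one zero eigenvalue in each parity sector, and its other eigenvalues are at least 2.

The dark state of parity $s$ has amplitudes $\sqrt{w_n}$, with normalized weights $w_n\propto\binom{16}{n}\tau^n$ for $n\equiv s$. Indeed, the dark-state condition is
\begin{equation}
(n+2)(n+1)\,w_{n+2}=r_nw_n ,
\label{eq:balance}
\end{equation}
where $r_n=\tau^2(16-n)(15-n)$. The sum of the unnormalized weights is $[(1+\tau)^{16}\pm(1-\tau)^{16}]/2$. Applying $\tau\partial_\tau$ to its logarithm gives
\begin{equation}
\bar n_{\ev,\od}=\frac{16\tau}{1+\tau}\,\frac{1\mp e^{-15\xi}}{1\pm e^{-16\xi}},
\qquad e^{\xi}=\frac{1+\tau}{1-\tau}.
\label{eq:nbar}
\end{equation}
The difference of these two values is Eq.~\eqref{eq:D}. Both increase with $\tau$, because $\tau\partial_\tau\bar n_s$ is the variance of $\hat n$.

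At $\tau=0.088$, Eq.~\eqref{eq:nbar} gives $\bar n_\ev=1.135$, $\bar n_\od=1.473$ and $D=0.338$. At $\tau=0.103$ it gives $1.376$, $1.621$ and $D=0.244$. For $\gamma\geq7$ we have $1/4\leq\mu/3<1/3$, so the first condition \eqref{eq:choice} has a solution with
\begin{equation}
0.088\leq\tau\leq0.103 .
\label{eq:range}
\end{equation}
The left side of Eq.~\eqref{eq:tau} vanishes at $\rho=\tau$ and exceeds $\tau/\gamma$ at $\rho=0.118$. We take the root $\rho$ in this interval. Then
\begin{equation}
\sigma\equiv\frac{\rho\tau}{1-\rho\tau}<0.0124 .
\end{equation}

\subsection{Exact crossing of the two bands}

Let $\gamma'=\gamma+1+\sigma$. Equation~\eqref{eq:tau} implies $\gamma'\tau=\gamma\rho$ and $\gamma\rho^2-\gamma'\tau^2=\sigma$. The first relation shows that $\gamma C_\rho^\dagger C_\rho$ and $\gamma'C_\tau^\dagger C_\tau$ have the same off-diagonal elements. By the second, their diagonal elements differ by $-(1+\sigma)n(n-1)+\sigma(16-n)(15-n)$. Hence
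\begin{equation}
\hat n^2+\gamma C_\rho^\dagger C_\rho=\gamma'C_\tau^\dagger C_\tau+(1-30\sigma)\hat n+240\sigma .
\end{equation}
We define $2P_*=\alpha+1-30\sigma$ and $E_*=P_*^2+240\sigma$. With $p=P-P_*$, Eq.~\eqref{eq:h} becomes
\begin{equation}
h(P)=E_*+p^2-2p(\hat n-P_*)+\gamma'C_\tau^\dagger C_\tau .
\end{equation}
At $p=0$ the lowest eigenvalue is $E_*$ in both sectors.

To allow for a field error, we add $\delta D$ to the value of $\alpha$ in Eq.~\eqref{eq:choice}, with $\delta$ a real parameter and $D=\mu/3$. Then $2P_*=\bar n_\ev+\bar n_\od+\delta D$, and
\begin{equation}
\varepsilon_s(P)=E_*+p^2+\frac{\mu}{3}(\delta\pm1)\,p+f_s(p),
\label{eq:bands}
\end{equation}
where $f_s(p)$ is the lowest eigenvalue of
\begin{equation}
\gamma'C_\tau^\dagger C_\tau-2p(\hat n-\bar n_s)
\label{eq:f}
\end{equation}
in the sector $s$.

\subsection{Bounds on the bands}

We now show that
\begin{equation}
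-\eta p^2\leq f_s(p)\leq0 ,
\label{eq:fbound}
\end{equation}
which gives Eq.~\eqref{eq:sandwich} for $\delta=0$. The upper bound follows by using the dark state as a trial state. For the lower bound, it suffices to prove that every real normalized state $\psi$ of the sector satisfies
\begin{equation}
|\langle\hat n-\bar n_s\rangle|\leq\sqrt2\,\|C_\tau\psi\| .
\label{eq:key}
\end{equation}
Indeed, with $X=\|C_\tau\psi\|$, the mean of the operator \eqref{eq:f} is then at least $\gamma'X^2-2\sqrt2|p|X\geq-2p^2/\gamma'$, and $2/\gamma'<\eta$.

Write $\psi_n=\sqrt{w_n}\,g_n$. Equation~\eqref{eq:balance} gives
\begin{equation}
\|C_\tau\psi\|^2=\sum_nr_nw_n(g_{n+2}-g_n)^2 .
\end{equation}
As in Stein's method \cite{Ross2011}, we define numbers $\beta_n$ by
\begin{equation}
r_nw_n\beta_n=\sum_{j>n}w_j(j-\bar n_s),\qquad\beta_{15}=\beta_{16}=0 .
\end{equation}
They are nonnegative, since $j-\bar n_s$ is increasing and has zero mean. They obey
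\begin{equation}
n(n-1)\beta_{n-2}=n-\bar n_s+r_n\beta_n ,
\label{eq:rec}
\end{equation}
with a vanishing left side for $n=0,1$. Summation by parts gives
\begin{equation}
\langle\hat n-\bar n_s\rangle=\sum_nr_nw_n\beta_n\,(g_{n+2}^2-g_n^2).
\end{equation}
The Cauchy--Schwarz inequality and $(u+v)^2\leq2u^2+2v^2$ then yield
\begin{align}
\langle\hat n-\bar n_s\rangle^2&\leq2\|C_\tau\psi\|^2\sum_nt_n\psi_n^2,\\
t_n&=r_n\beta_n^2+n(n-1)\beta_{n-2}^2 .
\end{align}

It remains to check that $t_n\leq1$. In the range \eqref{eq:range} we have $\bar n_\ev>1.13$ and $\bar n_\od>1.47$. The $r_n$ decrease with $n$, and $r_0<2.55$, $r_2<1.94$, $r_3<1.66$, $r_4<1.41$, $r_6<0.96$.

By Eq.~\eqref{eq:rec}, $\beta_n\leq1/(n+2)$ implies $\beta_{n-2}\leq1/n$ whenever $r_n/(n+2)\leq\bar n_s-1$. This condition holds for odd $n\geq3$ and for even $n\geq6$. Descending from $n=15$ and $n=16$, we obtain $\beta_n\leq1/(n+2)$ for all $n$ except 0 and 2. Thus, for $n\neq0,2,4$,
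\begin{equation}
t_n\leq\frac{r_n}{(n+2)^2}+\frac{n-1}{n}\leq1 ,
\end{equation}
because $(n+2)^2/n\geq8>r_n$.

Next, Eq.~\eqref{eq:rec} at $n=4$ gives $\beta_2\leq(3+r_4/6)/12<0.27$. Combining the equations at $n=0$ and $n=2$ gives
\begin{equation}
\beta_0=\frac{2+r_2\beta_2}{2+r_0}\leq\frac{2+0.27\times182\,\tau^2}{2+240\,\tau^2}<0.62 ,
\end{equation}
where the last fraction is largest at $\tau=0.088$. Therefore $t_0<0.99$, $t_2<0.92$ and $t_4<0.92$. This proves Eqs.~\eqref{eq:key} and \eqref{eq:fbound}.

\section{Closure of the collision channels}

\subsection{Selection rule}

The two-atom Hamiltonian is $H=H_0+V$, where $H_0$ is the sum of two copies of $H_1$. The interaction $V$ is any Hermitian operator acting on the two spins and the relative position, decreasing at least as $1/r^3$. Both $H_0$ and $V$ commute with the translation $T$ of the pair by $\lambda/2$ along $z$. The wave operators intertwine $H$ and $H_0$ and commute with $T$, so the $S$ matrix commutes with $H_0$ and $T$. Since $T$ multiplies the state \eqref{eq:Bloch} by $e^{-\mi\pi(P-s)}$, we obtain Eq.~\eqref{eq:selection} to all orders in $V$.

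At fixed total quasi-momentum and transverse momentum, molecular states have discrete energies. They can produce resonances, but they are not exit channels of a two-body collision.

\subsection{Excited bands}

We take $|\delta|\leq2/3$, for which $\alpha>0$. Equation~\eqref{eq:h} then gives $h(P)\geq\gamma C_\rho^\dagger C_\rho\geq0$. By the min-max principle, every band other than the lowest of its sector lies above $2\gamma\geq14$. On the other hand, $P_*<1.62$ and $\sigma<0.0124$ give $2E_*<11.3$. A pair with energy below $2E_*$ thus has both atoms in the bands $\varepsilon_\ev$ and $\varepsilon_\od$.

For $\delta=0$, the upper bound in Eq.~\eqref{eq:sandwich} places each band minimum at least $\mu^2/36$ below $E_*$. A kinetic energy below $\mu^2/18$ therefore implies $E<2E_*$, which is Eq.~\eqref{eq:main}. The two minima differ by at most $\mu\eta/36\leq1/192$. A collision above threshold flips at most two spins and releases at most $\Er/96$.

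\subsection{Tolerance on the magnetic field}

For $\delta\neq0$, Eqs.~\eqref{eq:bands} and \eqref{eq:fbound} give
\begin{equation}
E-2E_*\geq\frac{\mu}{2}\left[(\Pi-\Pi_c)^2-\frac{A_c}{9}\right].
\label{eq:pairdelta}
\end{equation}
Here $A_c=(1+\delta)^2$, $1+\delta^2$ and $(1-\delta)^2$ for $c=\ev\ev$, $\ev\od$ and $\od\od$. The three centers $\Pi_c$ are all shifted by $-\delta/3$, so Eq.~\eqref{eq:mismatch} is unchanged.

Two atoms at their band minima have $E-2E_*\leq-\mu^2A_c/18$. We apply Eq.~\eqref{eq:pairdelta} before and after the collision and use Eq.~\eqref{eq:mismatch}. A transition $c\to c'$ then requires
\begin{equation}
\sqrt{\eta A_c}+\sqrt{\eta A_c+A_{c'}-A_c}\geq2 ,
\label{eq:open}
\end{equation}
with a nonnegative second radicand.

The problem is symmetric under $\delta\to-\delta$ and $\ev\leftrightarrow\od$, so we take $0\leq\delta\leq2/3$, with $\eta\leq1/4$.
For $c=\ev\ev$ we have $A_{c'}\leq A_c$, and the left side is at most $5/3$.
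For $c=\ev\od$ we have $A_{c'}-A_c\leq4/3$ and $\eta A_c\leq13/36$, and it is less than $1.91$.
For $c=\od\od$ it is at most
\begin{equation}
\frac{1-\delta}{2}+\sqrt{\frac{(1-\delta)^2}{4}+4\delta},
\end{equation}
which increases with $\delta$ and stays below $1.81$.

Condition \eqref{eq:open} fails strictly in every case. All channels therefore remain closed, for sufficiently small kinetic energy, when
\begin{equation}
|B-B_0|\leq\delta B=\frac{2\mu}{9}\,\frac{\Er}{g_J\mu_{\rm B}} .
\end{equation}
For $^{162}$Dy, $\Er/g_J\mu_{\rm B}=2.52$\,mG.

\section{Upper limit on the threshold}

Consider any Hamiltonian $\bm p^2+U(z)$, where the spin matrix $U$ is periodic with primitive reciprocal vector $G$. Light of wavelength $\lambda$ produces Fourier components no larger than 2, so $G\leq2$. Let the two components be the lowest bands of two sectors conserved by $U$, with minima at quasi-momenta $q_\ev$ and $q_\od$.

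The mean velocity vanishes at a band minimum. Multiplying the corresponding Bloch state by $e^{\mi qz}$ thus gives a trial state, which shows that
\begin{equation}
\varepsilon_s(q_s+q)\leq\varepsilon_s(q_s)+q^2 .
\end{equation}
Let $Q=q_\od-q_\ev$. If $Q$ is farther than $G/3$ from every multiple of $G$, then $2Q$ is within $G/3$ of one. Hence a single or a double flip has a mismatch $K$ with $|K|\leq G/3$.

Displace both atoms from their minima by $K/4$ in one of the two channels, and by $-K/4$ in the other. With the appropriate sign of $K$, the total quasi-momenta agree. Each pair energy exceeds its minimum by at most $K^2/8$. Adding relative transverse motion to the lower pair makes the two energies equal. Starting from the channel with the higher minimum, the flip is therefore allowed at a kinetic energy no larger than
\begin{equation}
K^2/8\leq G^2/72\leq1/18 .
\end{equation}

\section{Magnetic moments and photon scattering}

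We work at $\delta=0$. By Eq.~\eqref{eq:sandwich}, a band minimum satisfies $\mu(p\pm1/6)^2\leq\mu\eta/36$, so that $|p|\leq1/4$. The Hellmann--Feynman theorem applied to Eq.~\eqref{eq:h} gives $\langle\hat n\rangle=P$ at the minimum. With $P_*<1.5$ we obtain $\langle m_J\rangle<-6.25$ for both components. The transverse magnetization vanishes by parity.

Within the adiabatic elimination, the excited fraction is the mean light shift divided by $\hbar\Delta$. The scattering rate is therefore
\begin{equation}
\Gamma_1=\frac{\Gamma}{\Delta}\,\frac{\Er}{\hbar}\,\gamma\|C_\rho\psi\|^2 .
\end{equation}
For the state $\psi$ at a band minimum, $f_s\leq0$ and Eq.~\eqref{eq:key} imply
\begin{equation}
\|C_\tau\psi\|\leq2\sqrt2\,|p|/\gamma'<0.71/\gamma .
\end{equation}
Moreover, $C_\rho=C_\tau-(\rho-\tau)\hat a^2$, with $\|\hat a^2\|=\sqrt{240}$ and $\rho-\tau=\tau(1+\sigma)/\gamma$. The second term thus has a norm below $1.62/\gamma$. Hence $\gamma\|C_\rho\psi\|^2<(2.33)^2/\gamma<5.5/\gamma$, which is Eq.~\eqref{eq:scatter}.

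\end{document}
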